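\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Harmonic functions and the heat kernel]{A heat kernel proof of the asymptotic dimension formula for harmonic functions with polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{abstract}
Let $M^n$ be a complete manifold with nonnegative Ricci curvature, asymptotic volume ratio $\alpha>0$ and a unique tangent cone at infinity. X.-T. Huang showed that the harmonic functions of growth order at most $d$ on $M$ form a space of dimension asymptotic to $\frac{2\alpha}{(n-1)!\omega_n}d^{n-1}$. We give a short proof by counting ancient solutions of the heat equation. One perturbation argument gives the upper and lower bounds together, and one Gaussian integral gives the constant. The proof needs no Weyl law on the cross section of the cone, no separation of variables and no three circles theorem.
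\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge2$, be a complete noncompact manifold with nonnegative Ricci curvature and distance function $\rho$. Fix $p\in M$ and write $|x|=\rho(x,p)$. For real $d>0$, let $h_d$ be the dimension of
\[
\mathcal{H}_d(M)=\{u\mid \Delta u=0,\ u(p)=0,\ |u(x)|\le C(1+|x|^d)\text{ for some }C\}.
\]
Let $\omega_n$ be the volume of the unit ball of $\R^n$, and put
\[
\alpha=\lim_{r\to\infty}r^{-n}\,\mathrm{Vol}(B_p(r)).
\]

Colding and Minicozzi \cite{CM97} proved Yau's conjecture that $h_d$ is finite, and the bound $h_d\le C(n)d^{n-1}$ followed in \cite{CM98,L97}. For nonnegative sectional curvature, Li and Wang \cite{LW99} found an asymptotic upper bound with the sharp coefficient. Ding \cite{D04} obtained a lower bound of order $d^{n-1}$ when $\alpha>0$ and the tangent cone at infinity is unique. Under these two hypotheses Huang determined the exact asymptotics. The purpose of this paper is to give a simpler proof of his theorem.

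\begin{thm}[Huang \cite{H20,H23}]\label{main}
Let $(M^n,g)$ be complete, with nonnegative Ricci curvature, $\alpha>0$ and a unique tangent cone at infinity. Then
\begin{equation}\label{limits}
\lim_{d\to\infty}d^{-n}\sum_{i=1}^d h_{i-1}=\frac{2\alpha}{n!\,\omega_n},
\qquad
\lim_{d\to\infty}d^{1-n}h_d=\frac{2\alpha}{(n-1)!\,\omega_n}.
\end{equation}
\end{thm}

With $\liminf$ in the second formula, this is the main theorem of \cite{H20}. The full limit was obtained in \cite{H23}.

The proof in \cite{H23} is the simplest earlier one that we know. It compares $h_d$ with the eigenvalue counting function of the cross section $X$ of the tangent cone. The upper bound uses the expansion of harmonic functions on the cone, convergence of harmonic functions under blow-down, and Xu's three circles theorem \cite{X16}. The lower bound is a separate theorem \cite{D04,H19}, proved by transplanting harmonic functions from the cone to $M$. The constant comes from Weyl's law on $\mathrm{RCD}$ spaces \cite{AHT18,ZZ19}, which applies to $X$ by a theorem of Ketterer \cite{K15}. The proof in \cite{H20} shares the last two steps, and gets the upper bound from a determinant argument in the manner of \cite{LW99}.

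We use none of these steps, nor the finiteness of $h_d$. Let $q_d$ be the dimension of the space of ancient solutions of the heat equation on $M$ with growth order at most $d$. On the cone, let $T_\lambda$ be the operator that runs the heat flow from time $-1$ to time $-\lambda^2$ and then rescales. Let $z_j$ be its eigenvalues in a Gaussian $L^2$ space. We prove that
\begin{align*}
\sum\nolimits_j|z_j|^2&\sim\frac{\alpha}{\omega_n}(1-\lambda^2)^{-n}\quad\text{as }\lambda\to1
 &&\text{(Section \ref{s3})},\\
q_d&=\#\{j\mid |z_j|>\lambda^d\} &&\text{(Section \ref{s4})},\\
h_d+1&=q_d-q_{d-2} &&\text{(Section \ref{s5})},
\end{align*}
the last two for all but countably many $d$. Karamata's Tauberian theorem then gives \eqref{limits}.

The geometric results we quote are listed in Section \ref{s2}. They are classical facts about the heat equation on $M$, Cheeger--Colding theory, and convergence of heat kernels. The earlier proofs also depend on the last two, since the Weyl law of \cite{AHT18} is itself deduced from heat kernel convergence and Karamata's theorem. Beyond these quoted results, we do no differential calculus on a singular space.

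Several of the ideas are borrowed. Ancient solutions were related to harmonic functions through $\partial_t$ by Lin and Zhang \cite{LZ19} and by Colding and Minicozzi \cite{CM21}; the inequality $q_d-q_{d-2}\le h_d+1$ is essentially in \cite{CM21}. On $\R^n$, $T_\lambda$ is the Ornstein--Uhlenbeck semigroup, and \eqref{Phi} below is the exponent in Mehler's formula. We evaluate a trace by blowing up at regular points, as is done in \cite{D02,AHT18,ZZ19}. Reading the volume of a cone from the pole of a generating function is familiar for K\"ahler cones \cite{MSY08}. The perturbation argument is Perron's method for exponential dichotomies; see \cite[\S7.6]{He81}.

\section{Heat kernels and tangent cones at infinity}\label{s2}

From now on $M$ is as in Theorem \ref{main}, and $\theta=\alpha/\omega_n$. Functions are complex valued, which does not change any dimension. The symbols $dx$ and $dy$ denote $n$-dimensional Hausdorff measure. By volume comparison,
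\begin{equation}\label{vol}
\alpha r^n\le \mathrm{Vol}(B_x(r))\le\omega_nr^n\qquad(x\in M,\ r>0).
\end{equation}
All Gaussian integrals and their tails will be estimated with \eqref{vol}. Let $H_t$ be the heat kernel of $M$, and let $P_tf(x)=\int_M H_t(x,y)f(y)\,dy$.

\begin{thm}[see \cite{LY86,G95} and {\cite[\S11.4]{G09}}]\label{heat}
For all $t>0$ and $x,y\in M$,
\begin{equation}\label{gauss}
H_t(x,y)+t\,|\partial_tH_t(x,y)|\le Ct^{-n/2}e^{-\rho(x,y)^2/5t}.
\end{equation}
A solution $u$ of the heat equation on $M\times[a,b]$ with polynomial growth satisfies $u(\cdot,b)=P_{b-a}u(\cdot,a)$.
\end{thm}

By Gromov's compactness theorem and the uniqueness hypothesis, there is a space $(Y,\rho,o)$ such that, in the pointed Gromov--Hausdorff sense,
\begin{equation}\label{down}
(M,r^{-1}\rho,p)\to(Y,\rho,o)\qquad\text{as }r\to\infty.
\end{equation}

\begin{thm}[see \cite{CC96,CC97,D02} and {\cite[Theorem 3.3]{AHT18}}]\label{cone}
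The space $Y$ is a metric cone with vertex $o$, and for almost every $x\in Y$,
\begin{equation}\label{up}
(Y,r^{-1}\rho,x)\to(\R^n,0)\qquad\text{as }r\to0.
\end{equation}
It has a continuous heat kernel $H^Y_t$, determined by its metric. In \eqref{down} and \eqref{up}, for any choice of Gromov--Hausdorff approximations, the Hausdorff measures of the rescaled spaces converge weakly, and their heat kernels at each fixed time converge uniformly on bounded sets.
\end{thm}

On $Y$ we write $|x|=\rho(x,o)$ and denote the dilations by $x\mapsto rx$. Then
\[
H^Y_{r^2t}(rx,ry)=r^{-n}H^Y_t(x,y).
\]
The bounds \eqref{vol} and the bound for $H_t$ in \eqref{gauss} pass to $Y$. Since $B_o(r)$ has measure $\alpha r^n$,
\begin{equation}\label{mass}
\int_Ye^{-|x|^2/4t}\,dx=(4\pi t)^{n/2}\theta .
\end{equation}

We also use two textbook results. Let $T$ be an integral operator with square integrable kernel $K$, and list its nonzero eigenvalues $z_j$ with algebraic multiplicity. Lidskii's theorem for $T^2$ and Schur's inequality \cite[Chapters 1--3]{S05} state that
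\begin{equation}\label{trace}
\sum_jz_j^2=\iint K(x,y)K(y,x),\qquad \sum_j|z_j|^2\le\iint|K(x,y)|^2 .
\end{equation}
Karamata's theorem \cite[\S XIII.5]{F71} states that, for a nondecreasing function $U\ge0$ and constants $A,\gamma>0$,
\begin{equation}\label{karamata}
\lim_{\epsilon\to0}\epsilon^{\gamma+1}\!\int_0^\infty U(s)e^{-\epsilon s}\,ds=A
\quad\Longrightarrow\quad
\lim_{s\to\infty}\frac{U(s)}{s^\gamma}=\frac{A}{\Gamma(\gamma+1)} .
\end{equation}

\section{The rescaled heat flow on the cone}\label{s3}

Let $\frac12\le\lambda<1$ and $\tau=1-\lambda^2$. Let $\nu$ be the probability measure on $Y$ proportional to $e^{-|y|^2/4}dy$. On $L^2(Y,\nu)$ define
\[
T_\lambda f(x)=\int_YH^Y_\tau(\lambda x,y)f(y)\,dy .
\]

\begin{prop}\label{A}
The operator $T_\lambda$ is Hilbert--Schmidt. Its nonzero eigenvalues $z_j=z_j(\lambda)$, listed with algebraic multiplicity, satisfy
\[
\lim_{\lambda\to1}\tau^n\sum_j|z_j|^2=\theta .
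\]
\end{prop}

\begin{proof}
The map $f\mapsto e^{-|x|^2/8\tau}f(\tau^{-1/2}x)$ is a constant multiple of a unitary map from $L^2(Y,\nu)$ to $L^2(Y,dx)$. It conjugates $T_\lambda$ to the operator with kernel
\[
K(x,y)=H^Y_{\tau^2}(\lambda x,y)\,e^{(|y|^2-|x|^2)/8\tau}.
\]
The law of cosines gives $\rho(\lambda x,y)^2=\lambda\rho(x,y)^2+(1-\lambda)(|y|^2-\lambda|x|^2)$. Hence
\begin{equation}\label{Phi}
\Phi:=\frac{\rho(\lambda x,y)^2}{4\tau^2}-\frac{|y|^2-|x|^2}{8\tau}
=\frac{\lambda\rho(x,y)^2}{4\tau^2}+\frac{|x|^2+|y|^2}{8(1+\lambda)^2},
\end{equation}
which is symmetric in $x$ and $y$. Since $\rho(\lambda x,y)\le\lambda\rho(x,y)+(1-\lambda)|y|$, we have $\rho(\lambda x,y)^2\le16\tau^2\Phi$. The Gaussian bound now yields
\begin{equation}\label{dom}
\tau^nK(x,y)\le C\exp\Bigl(-\Phi+\frac{\rho(\lambda x,y)^2}{20\tau^2}\Bigr)\le Ce^{-\Phi/5}.
\end{equation}
Therefore the two functions
\[
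I_\lambda(x)=\tau^n\int_YK(x,y)K(y,x)\,dy,\qquad
J_\lambda(x)=\tau^n\int_YK(x,y)^2\,dy
\]
are at most $Ce^{-|x|^2/80}$, with $C$ independent of $\lambda$. So $T_\lambda$ is Hilbert--Schmidt, and \eqref{trace} gives
\begin{equation}\label{sandwich}
\int_YI_\lambda\,dx\le\tau^n\sum_j|z_j|^2\le\int_YJ_\lambda\,dx .
\end{equation}

Fix a point $x$ satisfying \eqref{up}. Let $\lambda\to1$ and blow up $Y$ at $x$ by the factor $\tau^{-1}$. If $y=y(\lambda)$ converges to $w\in\R^n$, then $y$, $\lambda x$ and $\lambda y$ stay within distance $O(\tau)$ of $x$. For pairs of such points, the ratio of $H^Y_{\tau^2}$ to $(4\pi\tau^2)^{-n/2}e^{-\rho^2/4\tau^2}$ tends to $1$ by Theorem \ref{cone}. By \eqref{Phi}, both $\tau^nK(x,y)$ and $\tau^nK(y,x)$ therefore tend to
\[
(4\pi)^{-n/2}e^{-|w|^2/4-|x|^2/16}.
\]
The measure $\tau^{-n}dy$ converges to $dw$, and \eqref{dom} controls the tails. Thus $I_\lambda(x)$ and $J_\lambda(x)$ both tend to $(8\pi)^{-n/2}e^{-|x|^2/8}$. By dominated convergence and \eqref{mass}, both ends of \eqref{sandwich} tend to $\theta$.
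\end{proof}

\section{Passing from the cone to the manifold}\label{s4}

For $d\in\R$, let $\cP_d$ be the space of solutions of $\partial_tu=\Delta u$ on $M\times(-\infty,0]$ such that
\[
|u(x,t)|\le C(1+|x|^2+|t|)^{d/2}\quad\text{for some }C,
\]
and let $q_d=\dim\cP_d$. If $d<0$ then $q_d=0$, because $\sup_M|u(\cdot,t)|$ is nonincreasing in $t$ by Theorem \ref{heat} and tends to $0$ as $t\to-\infty$.

For $s>0$ define a probability measure on $M$ by $\nu_s=c_s^{-1}e^{-|y|^2/4s}dy$, and let $\|\cdot\|_s$ be the norm of $L^2(\nu_s)$. The normalizing constant $c_s$ is comparable to $s^{n/2}$, and $s^{-n/2}c_s\to(4\pi)^{n/2}\theta$ as $s\to\infty$. Let $f\in L^2(\nu_s)$. Since $\frac25>\frac14$, the Cauchy--Schwarz inequality and \eqref{gauss} show that $P_tf$ converges absolutely for $0<t\le s$. In this range it solves the heat equation and obeys the semigroup law, and
\begin{equation}\label{local}
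|P_tf(x)|+s\,|\partial_tP_tf(x)|\le C\|f\|_s
\qquad\text{if }|x|^2\le s\text{ and }\tfrac s2\le t\le s .
\end{equation}

Fix $\lambda$, and put $T=T_\lambda$ and $t_k=\lambda^{-2k}$. Constants may now depend on $\lambda$. The heat flow from time $-t_{k+1}$ to time $-t_k$ is
\[
S_k=P_{t_{k+1}-t_k}:L^2(\nu_{t_{k+1}})\to L^2(\nu_{t_k}).
\]

\begin{lem}\label{norm}
The operators $S_k$ are bounded. The spaces $L^2(\nu_{t_k})$ and $L^2(Y,\nu)$ can be embedded isometrically in one Hilbert space $E$ so that $\|S_k-T\|\to0$, where each operator is extended by zero on the orthogonal complement of its domain.
\end{lem}

\begin{proof}
Let $M_k=(M,\lambda^k\rho,p)$, and choose approximations $\psi_k:M_k\to Y$ realizing \eqref{down}. We first make consecutive ones compatible. The identity maps $M_k\to M_{k+1}$ multiply distances by $\lambda$. By the Arzel\`a--Ascoli theorem, any subsequence of them has a further subsequence converging to the dilation by $\lambda$ composed with an isometry of $(Y,o)$. Hence there are isometries $\sigma_k$ of $(Y,o)$ such that
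\begin{equation}\label{compat}
\rho\bigl(\sigma_k\psi_{k+1}(x),\lambda\psi_k(x)\bigr)\to0
\end{equation}
uniformly on $\{\lambda^k|x|\le R\}$, for every $R$. These isometries commute with dilations. Replacing $\psi_k$ by $\sigma_0\cdots\sigma_{k-1}\psi_k$, we may assume that every $\sigma_k$ is the identity.

Realize the convergence given by the $\psi_k$ inside one separable metric space containing $Y$ and all the $M_k$. The measures $\nu_{t_k}$ on $M_k$ converge weakly to $\nu$, by Theorem \ref{cone} and \eqref{vol}. Skorokhod's representation theorem \cite[Theorem 6.7]{B99} then provides a probability space $\Omega$ and maps $X_k:\Omega\to M_k$ and $X:\Omega\to Y$, with laws $\nu_{t_k}$ and $\nu$, such that $X_k\to X$ pointwise. Take $E=L^2(\Omega)$, with the embeddings $f\mapsto f\circ X_k$ and $f\mapsto f\circ X$.

On $E$ the operator $S_k$ has kernel $G_k(X_k(\omega),X_{k+1}(\omega'))$, where
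\[
G_k(x,y)=c_{t_{k+1}}H_{\tau t_{k+1}}(x,y)\,e^{|y|^2/4t_{k+1}} .
\]
By \eqref{compat}, the points $X_k(\omega)$, regarded in $M_{k+1}$, converge to $\lambda X(\omega)$. So by Theorem \ref{cone} these kernels converge pointwise on $\Omega\times\Omega$ to
\[
(4\pi)^{n/2}\theta\,H^Y_\tau\bigl(\lambda X(\omega),X(\omega')\bigr)\,e^{|X(\omega')|^2/4},
\]
which is the kernel of $T$.

Put $a=\lambda^k|x|$ and $b=\lambda^{k+1}|y|$. Then $\lambda^{k+1}\rho(x,y)\ge|b-\lambda a|$, and \eqref{gauss} gives
\begin{align*}
G_k(x,y)^2e^{-(a^2+b^2)/4}
&\le C\exp\Bigl(-\frac{2(b-\lambda a)^2}{5\tau}+\frac{b^2-a^2}{4}\Bigr)\\
&=C\exp\Bigl(-\frac{3(b-\lambda a)^2+5(a-\lambda b)^2}{20\tau}\Bigr)
\le Ce^{-\delta(a^2+b^2)}
\end{align*}
for some $\delta=\delta(\lambda)>0$. Thus, uniformly in $k$, the function $G_k$ is bounded on $\{a+b\le R\}$, and the integral of $G_k^2$ against $\nu_{t_k}\otimes\nu_{t_{k+1}}$ over $\{a+b>R\}$ tends to $0$ as $R\to\infty$. The squared kernels are therefore uniformly integrable. Hence the kernels converge in $L^2(\Omega\times\Omega)$, which implies convergence in operator norm.
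\end{proof}

\begin{prop}\label{B}
Let $d\in\R$, and assume that $|z_j|\ne\lambda^d$ for all $j$. Then:
\begin{enumerate}
\item $q_d=\#\{j\mid|z_j|>\lambda^d\}$, and $\partial_t\cP_d\subset\cP_{d-2}$.
\item For each sufficiently large $l$ there is $C$ such that, given $k>l$ and $f\in L^2(\nu_{t_k})$, some $u\in\cP_d$ satisfies
\[
\|P_{t_k-t_l}f-u(\cdot,-t_l)\|_{t_l}\le Ct_k^{-d/2}\|f\|_{t_k}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Pi$ be the spectral projection of the compact operator $T$ on $E$ for the eigenvalues of modulus greater than $\lambda^d$. Its rank is $\#\{j\mid|z_j|>\lambda^d\}$, and $T$ is invertible on $\Pi E$. By the spectral radius formula there is $\eta<1$ with
\begin{equation}\label{split}
\|T^{-i}\Pi\|\le C\eta^i\lambda^{-id},\qquad
\|T^i(1-\Pi)\|\le C\eta^i\lambda^{id}\qquad(i\ge0).
\end{equation}
Let $\cE$ be the Banach space of sequences $(u_k)_{k\ge l}$ in $E$ with finite norm $\sup_k\lambda^{(k-l)d}\|u_k\|$. Define $L,L_0:\cE\to\cE\oplus\Pi E$ by
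\[
Lu=\bigl((u_k-S_ku_{k+1})_k,\ \Pi u_l\bigr),\qquad
L_0u=\bigl((u_k-Tu_{k+1})_k,\ \Pi u_l\bigr).
\]
The map $L_0$ is injective: if $L_0u=0$, then $\Pi u_k=T^{l-k}\Pi u_l=0$, and so $u_k=T^i(1-\Pi)u_{k+i}\to0$ as $i\to\infty$. The equation $L_0u=((f_k),\xi)$ is solved by
\[
u_k=T^{l-k}\xi-\sum_{l\le i<k}T^{i-k}\Pi f_i+\sum_{i\ge k}T^{i-k}(1-\Pi)f_i .
\]
By \eqref{split}, this formula bounds $\|L_0^{-1}\|$ independently of $l$. By Lemma \ref{norm}, $\|L-L_0\|\to0$ as $l\to\infty$. Hence $L$ is an isomorphism for large $l$. In particular, the solutions in $\cE$ of
\begin{equation}\label{rec}
u_k=S_ku_{k+1}\qquad(k\ge l)
\end{equation}
are parametrized by $\Pi u_l\in\Pi E$.

These solutions correspond exactly to the elements of $\cP_d$. Indeed, if $u\in\cP_d$, then $u_k=u(\cdot,-t_k)$ satisfies $\|u_k\|_{t_k}\le Ct_k^{d/2}=C\lambda^{-kd}$. By Theorem \ref{heat} this sequence solves \eqref{rec}, and
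\begin{equation}\label{recover}
u(\cdot,t)=P_{t_k+t}u_k\qquad(-t_k<t\le0).
\end{equation}
Conversely, a solution of \eqref{rec} in $\cE$ has $u_k\in L^2(\nu_{t_k})$, and \eqref{recover} consistently defines an ancient solution $u$. Given $(x,t)$, apply \eqref{local} with $s=t_k$, where $k\ge l$ is the least index with $t_k\ge|x|^2+2|t|$. This shows that $u\in\cP_d$ and $\partial_tu\in\cP_{d-2}$, and proves (1).

For (2), let $v_i=P_{t_k-t_i}f$ for $l\le i\le k$, and $v_i=0$ for $i>k$. Let $u$ be the solution of \eqref{rec} in $\cE$ with $\Pi u_l=\Pi v_l$. Then $L(v-u)$ has the entry $f$ in position $k$ and is otherwise zero. Therefore $\|v_l-u_l\|\le\|L^{-1}\|\,\lambda^{(k-l)d}\|f\|$, as required.
\end{proof}

\section{Completing the proof}\label{s5}

It remains to recover $h_d$ from $q_d$.

\begin{prop}\label{C}
For all but countably many $d>0$, we have $h_d+1=q_d-q_{d-2}$.
\end{prop}

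\begin{proof}
Take $\lambda=\frac12$. The function $d\mapsto q_d$ is nondecreasing, and it is finite by Proposition \ref{B}. After discarding countably many $d$, we may assume that Proposition \ref{B} applies to $d$, that $d\ne2$, and that $q$ is constant near $d-2$. The kernel of $\partial_t:\cP_d\to\cP_{d-2}$ is the direct sum of $\mathcal{H}_d(M)$ and the constants. So it suffices to prove that this map is onto. This is trivial for $d<2$. Let $d>2$, and choose $0<\beta<d-2$ with $\cP_\beta=\cP_{d-2}$.

Let $\ell$ be a linear functional on $\cP_{d-2}$ which vanishes on $\partial_t\cP_d$. We must show that $\ell=0$. Point evaluations span the dual of a finite dimensional space of functions, so $\ell$ is given by a finite sum
\[
\ell(v)=\sum_ia_iv(x_i,s_i).
\]
We use this formula to define $\ell$ on other functions as well. Fix a large $l$ with $t_l\ge|x_i|^2+2|s_i|$ for all $i$. For $t\ge t_l$ set
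\[
F_t(y)=\sum_ia_iH_{t+s_i}(x_i,y),\qquad \dot F_t=\partial_tF_t .
\]

Given $k>l$ and $f\in L^2(M)$, let $w(\cdot,t)=P_{t_k+t}f$, and take $u\in\cP_d$ from Proposition \ref{B}(2). Since $\ell(\partial_tu)=0$, estimate \eqref{local} with $s=t_l$ gives
\[
\Bigl|\int_M\dot F_{t_k}f\,dy\Bigr|=\bigl|\ell\bigl(\partial_t(w-u)\bigr)\bigr|
\le Ct_k^{-d/2}\|f\|_{t_k}\le Ct_k^{-d/2-n/4}\|f\|_{L^2(M)} .
\]
Thus $\|\dot F_t\|_{L^2(M)}\le Ct^{-d/2-n/4}$ for $t=t_k$. The left side is nonincreasing in $t$, because $\dot F_{t+s}=P_s\dot F_t$. So the bound holds for all large $t$. By \eqref{gauss}, $\|F_t\|_{L^2(M)}\to0$ as $t\to\infty$. Integrating from $t$ to $\infty$, we get
\begin{equation}\label{decay}
\|F_t\|_{L^2(M)}\le Ct^{1-d/2-n/4}.
\end{equation}

Now let $v\in\cP_\beta$. By Theorem \ref{heat}, $\ell(v)=\int_MF_t(y)v(y,-t)\,dy$ for all large $t$. Split this integral at $|y|=R:=\sqrt t\log t$. Using \eqref{decay} inside the ball and \eqref{gauss} outside, we obtain
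\[
|\ell(v)|\le Ct^{1-d/2-n/4}R^{\beta+n/2}+Ct^{\beta/2}e^{-(\log t)^2/7}.
\]
Since $\beta<d-2$, the right side tends to $0$ as $t\to\infty$. Hence $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For small $\epsilon>0$ take $\lambda=e^{-\epsilon/2}$. By Proposition \ref{B}(1) and Proposition \ref{A},
\[
\epsilon\int_{-\infty}^\infty q_s\,e^{-\epsilon s}\,ds
=\sum_j\epsilon\int_{\{s\,\mid\,\lambda^s<|z_j|\}}e^{-\epsilon s}\,ds
=\sum_j|z_j|^2\sim\theta\epsilon^{-n}
\]
as $\epsilon\to0$. Recall that $q_s=0$ for $s<0$. Proposition \ref{C} now gives
\[
\int_0^\infty(h_s+1)e^{-\epsilon s}\,ds
=(1-e^{-2\epsilon})\int_0^\infty q_s\,e^{-\epsilon s}\,ds\sim2\theta\epsilon^{-n}.
\]
Since $h_s$ is nondecreasing, \eqref{karamata} with $\gamma=n-1$ yields
\[
h_d\sim\frac{2\theta}{(n-1)!}\,d^{n-1}.
\]
This is the second formula in \eqref{limits}, and the first follows by summation.
\end{proof}

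\begin{rem}
Proposition \ref{A} holds on every tangent cone at infinity, whether or not the cone is unique. Uniqueness enters only through Lemma \ref{norm}, where it makes the whole sequence $S_k$ converge to one operator.
\end{rem}

\end{document}
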